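\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Global metastable dynamics with mass conservation]{Metastable dynamics of all solutions of bounded energy for the hyperbolic mass conserving Allen--Cahn equation in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hyperbolic mass conserving Allen--Cahn equation on an interval, with diffusion coefficient $\e^2$ and Neumann boundary conditions. Slow motion was known for well prepared data. We prove that every solution of bounded renormalized energy lies in a slow channel at all times, except for a set of times whose measure is bounded independently of $\e$. The channels extend down to layer distances of order $\e$, and the number of layers drops at each exit. We justify the ODE for the layers with a relative error of order $\e^{1/2}$ and find the exit time with its exact prefactor. When the two wells have the same curvature, we also determine the whole coarsening sequence of a generic pattern. All estimates are uniform as the relaxation time tends to zero, and they include the parabolic equation.
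\end{abstract}
\maketitle

\section{Introduction}
This paper describes, for all times, the solutions of
\begin{equation}\label{eq:main}
\tau u_{tt}+g(u)u_t+\int_0^1[1-g(u)]u_t\,dx=\e^2u_{xx}+f(u)-\int_0^1f(u)\,dx
\end{equation}
in $(0,1)\times(0,\infty)$, with
\begin{equation}\label{eq:data}
u_x(0,t)=u_x(1,t)=0,\qquad u(\cdot,0)=u_0,\qquad u_t(\cdot,0)=u_1 .
\end{equation}
Here $\e>0$ is small, $g\in C^1(\R)$ satisfies $g\geq\sigma>0$, and $f=-F'$, where $F\in C^3(\R)$ and
\begin{equation}\label{eq:F}
F(\pm1)=F'(\pm1)=0,\qquad A_\pm^2:=F''(\pm1)>0,\qquad F>0\ \text{ elsewhere},
\end{equation}
with $A_\pm>0$. To treat large data we also assume
\begin{equation}\label{eq:Finf}
\liminf_{|u|\to\infty}F(u)>0 .
\end{equation}
The relaxation time $\tau$ ranges over a bounded interval $(0,\tau_0]$ and may depend on $\e$. We also allow the parabolic case $\tau=0$, $g\equiv1$, in which $u_1$ is omitted. Our standing hypothesis on the data is
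\begin{equation}\label{eq:E0}
\int_0^1\Big[\frac{\tau}{2\e}u_1^2+\frac\e2(u_0')^2+\frac{F(u_0)}{\e}\Big]dx\leq E_0,
\end{equation}
where $E_0$ is arbitrary and independent of $\e$.

\subsection{Mass conserving Allen--Cahn equation}
The parabolic equation goes back to Rubinstein and Sternberg \cite{RS}. Without its nonlocal term it is the Allen--Cahn equation, whose one-dimensional dynamics is well understood. Slow motion of well prepared data was proved in \cite{CP,FH,BK}. Chen \cite{Chen} described the generation, motion and annihilation of layers by means of the maximum principle. Energy methods for data far from the slow manifold were developed in \cite{OR,W,BOS,BS}.

Less is known when mass is conserved, because comparison arguments are lost. For the Cahn--Hilliard equation, Bates and Xun \cite{BX} constructed a slow channel. Scholtes and Westdickenberg \cite{SW} proved attraction from a distance of order one for macroscopically separated layers; see also \cite{BSW}. For the mass conserving Allen--Cahn equation, the layer equations were found by formal asymptotics in \cite{RW,SunW}. Schindler and Bl\"omker \cite{SB} studied a stochastic version near the slow manifold, before collisions and without resolving the exponentially small forces.

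\subsection{Hyperbolic mass conserving Allen--Cahn equation}
Slow motion for hyperbolic Allen--Cahn and Cahn--Hilliard equations was studied in \cite{F17,FLM17,FLM21}. Equation \eqref{eq:main} was introduced by Folino \cite{F}, whose main theorem is our starting point. Let $l$ be the shortest distance between layers, let $A=\min A_\pm$, and fix $\delta>0$. That theorem concerns data with $\int_0^1u_1\,dx=0$ in a channel of width $O(e^{-Al/\e})$. The solution stays in the channel until $l$ reaches a threshold larger than $\delta$. The speed of the layers is at most $C(\e/\tau)^{1/2}e^{-Al/\e}$, which gives a lower bound of order $(\tau/\e)^{1/2}e^{A\delta/\e}$ for the exit time. The ODE for the layers is derived in \cite{F} without an error estimate.

We improve this result in four ways.
\begin{enumerate}
\item The channel attracts a neighborhood whose size in the renormalized energy norm does not depend on $\e$ or $\tau$. It extends down to $l=R\e$ with $R$ fixed, and $u_1$ need not have zero mean (Theorem \ref{thm:channel}).
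\item Every solution satisfying \eqref{eq:E0} enters a channel within a time of order one. Within a time of order one after each exit, it enters a channel with fewer layers (Theorem \ref{thm:global}).
\item The layer ODE holds with relative error $O(\e^{1/2})$. After an initial transient the speed is at most $C\e e^{-Al/\e}$, uniformly in $\tau$, and there is an asymptotic formula for the exit time (Theorem \ref{thm:ode}).
\item If $A_+=A_-$, the limit of $u(\cdot,e^{\vartheta/\e})$ is given by an explicit coarsening rule, provided that the rule meets no ties (Theorem \ref{thm:cascade}).
\end{enumerate}
To our knowledge, (2)--(4) are new for the parabolic equation as well. We do not treat the formation of layers from data of unbounded renormalized energy.

Several ingredients are borrowed. The comparison of a modified energy with a barrier function comes from \cite{CP,FLM17,F}. Our base manifold is a Lyapunov--Schmidt variant of the energy-optimal profiles of \cite{OR}. Dissipation, compactness and modulation are combined as in work on the damped Klein--Gordon equation, see \cite{CMY}. Three points are specific to this paper. We keep all the layer positions as free coordinates and let the bulk phases carry the mass defect. We choose an orthogonality condition that removes $u_t$ from the right hand side of the layer equations. Finally, we follow a collapse by an inequality of \L ojasiewicz type.

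Section \ref{sec:main} states the results. Section \ref{sec:base} constructs the base manifold. Theorems \ref{thm:channel} and \ref{thm:global} are proved in Section \ref{sec:slow}, and Theorems \ref{thm:ode} and \ref{thm:cascade} in Section \ref{sec:layer}.

\section{Main results}\label{sec:main}
We work in the variable $y=x/\e\in I:=(0,L)$, where $L:=1/\e$. The norms of $L^2(I)$, $H^1(I)$ and the dual of $H^1(I)$ are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_{-1}$. Note that $\|w\|_\infty\leq C\|w\|_1$ uniformly in $L\geq1$. We write $\bar w$ for the mean of $w$, regarded as a constant function, and $Pw:=w-\bar w$. Unless otherwise stated, $c,C>0$ depend only on $F,g,\tau_0,E_0$, and $L$ is large.

\subsection{Mass and energy estimates}
Set $v:=u_t$ and
\[
\J(u):=\int_I\big[\tfrac12u_y^2+F(u)\big]dy,\qquad E(t):=\tfrac\tau2\|v\|^2+\J(u).
\]
Then \eqref{eq:E0} says that $E(0)\leq E_0$, and the equation with its boundary conditions reads
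\begin{equation}\label{eq:weak}
\tau v_t+P(g(u)v)+\bar v=-P\J'(u).
\end{equation}
For $\tau>0$ the lower order terms are locally Lipschitz from $H^1\times L^2$ to $L^2$. Semigroup theory therefore gives a unique local solution, continuous in $H^1\times L^2$, which satisfies the energy identity. For $\tau=0$ we use the usual $H^1$ solution, which is classical for $t>0$ and has $\bar v=0$. Taking means in \eqref{eq:weak} gives
\begin{equation}\label{eq:mass}
\tau\bar v'=-\bar v,\qquad \bar u+\tau\bar v\equiv M:=\bar u_0+\tau\bar u_1 .
\end{equation}

\begin{lem}\label{lem:energy}
The solution is global. There is a constant $E_1$ such that $E(t)\leq E_1$ and $\|u(t)\|_\infty\leq C$ for all $t$. For $0\leq t_1\leq t_2$,
\begin{equation}\label{eq:diss}
E(t_2)+\frac\sigma2\int_{t_1}^{t_2}\|v\|^2dt\leq E(t_1)+C\sqrt\tau\,\|v(t_1)\|.
\end{equation}
In particular, $\int_0^\infty\|v\|^2dt\leq C$.
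\end{lem}
\begin{proof}
The energy identity is
\begin{equation}\label{eq:Eid}
E'=-\ip{g(u)v}{Pv}-\|\bar v\|^2+\ip{F'(u)}{\bar v},
\end{equation}
whence
\[
E'\leq-\tfrac\sigma2\|v\|^2+\tfrac12\overline{g(u)}\,\|\bar v\|^2+L^{-1/2}\|F'(u)\|_{L^1}\|\bar v\|.
\]
Suppose that $E\leq E_1$ on $[0,t]$. By \eqref{eq:Finf}, the measure of $\{|u|>2\}$ is bounded in terms of $E_1$, and hence so is $\|u\|_\infty$. Outside this set, $F'(u)^2\leq CF(u)$. Thus, for $L$ large depending on $E_1$,
\[
\overline{g(u)}\leq C,\qquad L^{-1/2}\|F'(u)\|_{L^1}\leq C(1+\sqrt{E_1}),
\]
with $C$ independent of $E_1$. Since $\bar v$ decays like $e^{-t/\tau}$, integration gives $E(t)\leq C(1+\sqrt{E_1})$. This is less than $E_1$ if $E_1$ is large, so the bound persists and the solution is global. Integrating from $t_1$ gives \eqref{eq:diss}.
\end{proof}

\subsection{Approximately invariant manifolds}
Let $Q$ solve $Q'=\sqrt{2F(Q)}$, $Q(0)=0$. The constants $K_\pm>0$ are defined by
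\begin{equation}\label{eq:tail}
1\mp Q(\pm y)=\tfrac12K_\pm e^{-A_\pm y}\big(1+O(e^{-A_\pm y})\big),\qquad y\to+\infty .
\end{equation}
We also set
\[
c_F:=\int_{-1}^1\sqrt{2F}\,du,\qquad \kappa:=\int_{-1}^1g\sqrt{2F}\,du=\int_\R g(Q)Q'^2dy .
\]

A \emph{pattern} consists of points $0<h_1<\dots<h_n<L$ and alternating signs $s_0,\dots,s_n$. Put $h_0=-h_1$ and $h_{n+1}=2L-h_n$. For $0\leq j\leq n$, \emph{gap} $j$ is the interval $(h_j,h_{j+1})$. Its \emph{phase} is $s_j$ and its length is $\ell_j$. We write $A_j=A_{s_j}$, $K_j=K_{s_j}$, $s=(s_1,\dots,s_n)$ and
\[
\ell(h):=\min_j\ell_j,\qquad \beta(h):=\max_je^{-A_j\ell_j/2},\qquad \eta(h):=\beta(h)+L^{-1/2}.
\]
Let $S^h$ be the step function equal to $s_j$ on gap $j$, and define
\begin{gather*}
Q_j(y):=Q(s_j(y-h_j)),\qquad U^h:=S^h+\sum_{j=1}^n(Q_j-\sgn Q_j),\\
m(h):=\int_IS^h\,dy+n\int_\R(Q-\sgn Q)\,dy .
\end{gather*}
The function $m$ is affine, with $\nabla m=-2s$. We allow $n=0$, in which case $U^h=s_0$, $\ell=\infty$ and $\beta=0$.

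A function with $\J\leq E_1$ passes between $-1/2$ and $1/2$ at most $n_0=n_0(E_1)$ times, so we consider only $n\leq n_0$. If $\|u(t)-U^h\|_\infty\leq1/4$, then $(u-S^h)^2\leq CF(u)+4(U^h-S^h)^2$ pointwise. Together with \eqref{eq:mass}, this gives
\begin{equation}\label{eq:apriori}
\|u(t)-S^h\|\leq C,\qquad |ML-m(h)|\leq\tfrac12B\sqrt L,
\end{equation}
for a constant $B$ which we now fix. The set of admissible positions is
\[
\Omega_R:=\big\{h:\ \ell(h)>R,\ |ML-m(h)|<B\sqrt L\big\}.
\]

\begin{thm}\label{thm:channel}
There are $R,\delta_0,L_0>0$, depending only on $F,g,\tau_0,E_0$, such that the following holds for $L\geq L_0$. For each $M,n,s_0$ there is a $C^1$ map $\Omega_R\ni h\mapsto\Phi^h\in H^1(I)$ with $\overline{\Phi^h}=M$ and
\begin{equation}\label{eq:PhiU}
\|\Phi^h-U^h\|_\infty\leq C\eta,\qquad \|\Phi^h-U^h\|_1\leq C\big(\beta+L^{-1/2}|ML-m(h)|\big).
\end{equation}
Set $\E(h):=\J(\Phi^h)$. Suppose that, for some $t_0\geq0$ and $h^0\in\Omega_{R+1}$,
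\[
r_0:=\|u(t_0)-\Phi^{h^0}\|_1+\sqrt\tau\,\|v(t_0)\|\leq\delta_0 .
\]
Then there are $T\in(t_0,\infty]$ and $h\in C^1([t_0,T);\Omega_R)$ such that $|h(t_0)-h^0|\leq Cr_0$ and
\begin{align}
r(t):=\|u-\Phi^{h}\|_1+\sqrt\tau\,\|v\|&\leq C|\nabla\E(h)|+Cr_0e^{-c(t-t_0)},\label{eq:r}\\
|\kappa h'+\nabla\E(h)|&\leq C\eta(h)|\nabla\E(h)|+Cr_0e^{-c(t-t_0)}.\label{eq:h'}
\end{align}
If $T<\infty$, then $\ell(h(t))\to R$ as $t\to T$.
\end{thm}

In this situation we say that the solution \emph{enters a channel} with $n$ layers at time $t_0$, and we call $T$ the \emph{exit time}. If $\|u_0-U^{h^0}\|_1+\sqrt\tau\|u_1\|\leq d$ with $d$ small, then $|ML-m(h^0)|\leq C(\sqrt L\,d+\beta)$, and hence $r_0\leq C(d+\beta)$. So the hypothesis holds as soon as $d$ and $1/\ell(h^0)$ are below a constant independent of $\e$ and $\tau$. The next result shows that every solution satisfies it after a short time.

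\begin{thm}\label{thm:global}
For $L$ large and every solution with $E(0)\leq E_0$, there are integers $n_1>\dots>n_p\geq0$ and times
\[
0=T_0\leq t_1<T_1\leq t_2<\dots\leq t_p<T_p=\infty,\qquad t_k-T_{k-1}\leq C,
\]
such that the solution enters a channel with $n_k$ layers at time $t_k$, with exit time $T_k$.
\end{thm}

\begin{rem}
The manifold of \cite{F} has dimension $n-1$, since the mass is used to eliminate one position. We avoid this for the following reason. For macroscopic gaps, the function $w=P\sum_js_j\partial_{h_j}U^h$ has zero mean and is orthogonal to that manifold up to exponentially small errors. However, $\|w\|$ is of order one, while $\ip{\J''(U^h)w}{w}=O(\e)$. Hence the constant in the coercivity lemma of \cite[Section 4]{F} cannot be taken independent of $\e$; compare the spectral analysis in \cite[Section 4]{SB}. In our coordinates this weakly stable direction is tangent to the manifold. Our proofs use no result of \cite{F}.
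\end{rem}

\subsection{ODE for the layers}
Let $n\geq2$. Let $\iota_j$ be the number of layers bounding gap $j$, so $\iota_0=\iota_n=1$ and $\iota_j=2$ otherwise. We call gap $j$ \emph{active} if $\iota_j<n$. This excludes only the middle gap when $n=2$, whose length is fixed by the mass. Define
\[
\alpha_j:=\tfrac12K_j^2A_j^2e^{-A_j\ell_j},\qquad W(h):=\sum_{j\text{ active}}\frac{\iota_j\alpha_j}{2A_j},
\]
and let $\Pi$ be the orthogonal projection of $\R^n$ onto $s^\perp$. Then
\begin{equation}\label{eq:PiW}
(\Pi\nabla W)_j=\alpha_j-\alpha_{j-1}-\frac{s_j}{n}\sum_{i=1}^ns_i(\alpha_i-\alpha_{i-1}),
\end{equation}
which is the force found formally in \cite{RW,SunW,F}.

\begin{thm}\label{thm:ode}
Fix $\delta>0$. In Theorem \ref{thm:channel}, let $n\geq2$, $t_0=0$ and $\ell(h^0)\geq\delta L$. Let $\hat h$ be the orthogonal projection of $h^0$ onto $\{m=ML\}$, and set
\[
\Delta:=r_0+L^{-1/2}(1+|\hat h-h^0|)\leq C.
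\]
Let $T_*\leq\infty$ be the first time at which $\beta(h)=L^{-2}$. For $L$ large, and with constants depending also on $\delta$, the following hold.
\begin{itemize}
\item[(i)] We have $|h(L^3)-\hat h|\leq C\Delta$ and $c/W(\hat h)\leq T_*\leq T\leq T_*+e^{C\sqrt L}$. For $L^3\leq t<T_*$,
\begin{equation}\label{eq:ode}
r\leq CW(h),\qquad |\kappa h'-\Pi\nabla W(h)|\leq CL^{-1/2}W(h).
\end{equation}
\item[(ii)] If an active gap $i$ satisfies $A_i\ell_i(h^0)+\delta L\leq A_j\ell_j(h^0)$ for all other active gaps $j$, then
\begin{equation}\label{eq:life}
T=\frac{n}{n-\iota_i}\,\frac{\kappa}{K_i^2A_i^3}\,\exp\big(A_i\ell_i(\hat h)+O(\Delta)\big).
\end{equation}
\end{itemize}
\end{thm}

For data at distance $o(1)$ from $(U^{h^0},0)$ we have $\Delta=o(1)$, so the prefactor in \eqref{eq:life} is exact. For example, if $F(u)=\frac14(u^2-1)^2$, $g\equiv1$ and $l=\e\ell_i(\hat h)$, then
\[
T=(1+o(1))\,\frac{n}{48(n-\iota_i)}\,e^{\sqrt2\,l/\e}.
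\]
The ODE of \cite{F} also contains a term $\tau h''$. Along solutions of $\kappa h'=\Pi\nabla W$ this term is $O(W^2)$, which is below the error in \eqref{eq:ode}. Theorems \ref{thm:channel} and \ref{thm:ode} do not require \eqref{eq:Finf}: in a channel $|u|<2$, so $F$ may be modified outside $[-2,2]$.

Finally, assume that $A_+=A_-=A$ and return to the variable $x$. Let $S:(0,1)\to\{\pm1\}$ have $n\geq2$ jumps, and define its gaps as above with $1$ in place of $L$. Suppose that it has a unique shortest active gap, of length $l(S)$ and bounded by $\iota$ jumps. Delete these jumps, so that the gap changes phase. Then move each of the other jumps by the distance
\[
\frac{\iota\,l(S)}{2(n-\iota)}
\]
in the direction that restores the mass. We call the result $\mathcal TS$. The proof below shows that the jumps remain ordered and inside $(0,1)$.

\begin{thm}\label{thm:cascade}
Let $A_+=A_-=A$. Let $S_0$ be a nonconstant step function with values $\pm1$. Suppose that $S_{k+1}=\mathcal TS_k$ is defined for $0\leq k<N$ and that $S_N$ has one jump. Set
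\[
\vartheta_0=0,\qquad \vartheta_{k+1}=\max\{\vartheta_k,A\,l(S_k)\}\quad(k<N),\qquad\vartheta_{N+1}=\infty .
\]
Let $u^\e$ solve \eqref{eq:main}--\eqref{eq:data}, with data satisfying \eqref{eq:E0} and $u_0^\e\to S_0$ in $L^1(0,1)$. Then, for $0\leq k\leq N$ and $\vartheta_k<\vartheta<\vartheta_{k+1}$,
\[
u^\e(\cdot,e^{\vartheta/\e})\to S_k\quad\text{in }L^1(0,1)\quad\text{as }\e\to0 .
\]
\end{thm}

\section{The base manifold}\label{sec:base}
In this section $h\in\Omega_{R-1}$. The constants do not depend on $R$, so $\eta$ can be made as small as needed by taking $R$ and $L$ large. We drop the superscript $h$ and write $\partial_j=\partial/\partial h_j$.

\subsection{Preliminaries}
The cells $I_j:=[h_j-\ell_{j-1}/2,\,h_j+\ell_j/2]$, $1\leq j\leq n$, cover $I$. Outside $I_j$, the function $Q_j-\sgn Q_j$ and its first three derivatives are $O(\beta)$ in $L^1\cap L^\infty$. Hence, with $Z_j:=\partial_jU=-\partial_yQ_j$,
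\[
\int_IU\,dy=m(h)+O(\beta),\qquad\int_IZ_j\,dy=-2s_j+O(\beta).
\]
Let $b$ be the affine function with $b(\pm1)=A_\pm^{-2}$. For $w\in H^1(I)$ we have
\begin{equation}\label{eq:res}
\begin{gathered}
|\ip{\J'(U)}{w}|+|\ip{\J''(U)Z_j}{w}|\leq C\beta\|w\|_\infty,\\
|\ip{\J''(U)b(U)-1}{w}|\leq C\|w\|_\infty .
\end{gathered}
\end{equation}
The first line follows by integrating by parts and using $Q''=F'(Q)$ and $Q'''=F''(Q)Q'$ on each cell. The second holds because $b(U)_{yy}$ and $F''(U)b(U)-1$ are bounded in $L^1$.

The following coercivity property is classical in substance, see \cite{CP,OR}.

\begin{lem}\label{lem:coer}
Let $\varphi\in L^2(\R)$ satisfy $\int_\R\varphi Q'\neq0$, and set $\varphi_j(y)=\varphi(s_j(y-h_j))$. There are $c,\delta_1>0$, depending on $\varphi$, such that, if $\ell(h)$ is large and $\|u-U\|_\infty\leq\delta_1$, then
\[
\ip{\J''(u)w}{w}+\sum_{j=1}^n\ip{w}{\varphi_j}^2\geq c\|w\|_1^2\qquad\text{for all }w\in H^1(I).
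\]
\end{lem}
\begin{proof}
On $\R$, the operator $-\partial_y^2+F''(Q)$ annihilates the positive function $Q'$, and its essential spectrum starts at $\min A_\pm^2$. So it is nonnegative, and zero is a simple isolated eigenvalue. Its quadratic form plus $\ip{w}{\varphi}^2$ is therefore at least $c\|w\|^2$.

Choose $\zeta_0,\dots,\zeta_n$ with $\sum\zeta_j^2=1$ and $|\zeta_j'|\leq C/\ell$, where for $j\geq1$ the function $\zeta_j$ equals $1$ for $|y-h_j|\leq\ell/4$ and vanishes for $|y-h_j|\geq\ell/2$. Then
\[
\ip{\J''(u)w}{w}=\sum_j\ip{\J''(u)\zeta_jw}{\zeta_jw}-\sum_j\|\zeta_j'w\|^2 .
\]
On the support of $\zeta_0$ we have $F''(u)\geq c$. On that of $\zeta_j$, $j\geq1$, we have $F''(u)=F''(Q_j)+O(\delta_1+\beta)$. Also $\|(1-\zeta_j)\varphi_j\|\to0$ as $\ell\to\infty$. This proves the inequality with $\|w\|$ on the right. Combining it with $\ip{\J''(u)w}{w}\geq\|w_y\|^2-C\|w\|^2$ gives the claim.
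\end{proof}

Fix $k\in C_c^\infty(\R)$ with $\int kQ'=1$ and $\int k=0$. Set
\[
k_0:=L^{-1/2},\qquad k_j(y):=s_jk(s_j(y-h_j))\quad(1\leq j\leq n),
\]
and let $X_h$ be the space of $H^1$ functions orthogonal in $L^2$ to $k_0,\dots,k_n$. The $k_j$ are mutually orthogonal, their $L^2$ and $H^1$ norms are of order one, and $\ip{k_i}{Z_j}=-\delta_{ij}+O(\beta)$ for $i,j\geq1$.

If $\|u-U\|_\infty\leq\delta_1$, then $\J''(u)$ is coercive on $X_h$. For $z\in H^1$ and $q\in\R^{n+1}$ this gives
\begin{equation}\label{eq:lin}
\|z\|_1+|q|\leq C\Big\|\J''(u)z-\sum_{i=0}^nq_ik_i\Big\|_{-1}+C\sum_{i=0}^n|\ip{z}{k_i}| ,
\end{equation}
as one sees by testing first with the $X_h$ component of $z$ and then with each $k_i$. By the Lax--Milgram lemma, the corresponding linear system for $(z,q)$ is uniquely solvable.

\subsection{The constant mass manifold}
We first correct the mass by shifting the bulk values:
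\[
\chi:=\int_Ib(U)\,dy,\qquad\theta:=\frac1\chi\int_I(M-U)\,dy,\qquad V:=U+\theta\,b(U).
\]
Then $\bar V=M$, $cL\leq\chi\leq CL$ and $|\theta|\leq CL^{-1/2}$. Put $\rho:=\beta+|\theta|\leq C\eta$. Direct computation gives
\begin{equation}\label{eq:theta}
\chi\theta=ML-m(h)+O(\beta),\qquad\nabla\theta=\frac{2s}{\chi}+O(\rho/L).
\end{equation}
By \eqref{eq:res} and Taylor's formula,
\begin{equation}\label{eq:resV}
\|\J'(V)-\theta\|_{-1}\leq C\big(\beta+|\theta|+\sqrt L\,\theta^2\big)\leq C\rho .
\end{equation}

\begin{prop}\label{prop:Phi}
The functional $\psi\mapsto\J(V+\psi)$ has a unique minimizer on $\{\psi\in X_h:\|\psi\|_\infty\leq\delta_1/2\}$. The function $\Phi:=V+\psi$ solves
\begin{equation}\label{eq:EL}
\J'(\Phi)+\lambda=\sum_{j=1}^na_jk_j ,
\end{equation}
where $\Phi$, $\lambda\in\R$ and $a\in\R^n$ are $C^1$ functions of $h$. Moreover, for some $c_0>0$,
\begin{gather}
\|\psi\|_1+|a|\leq C\rho,\qquad|\lambda+\theta|\leq C\big(\beta/L+|\theta|/\sqrt L\big),\label{eq:size}\\
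\|\partial_j\Phi-Z_j\|_1+|\partial_ja|+\sqrt L\,|\partial_j\lambda|\leq C\eta,\qquad|\nabla\E+a|\leq C\eta|a|,\label{eq:der}\\
\partial_ja_i=-4s_is_j/\chi+O(\rho+L^{-3/2}),\label{eq:hess}\\
c_0\beta^2-CL\theta^2\leq nc_F-\E\leq C\beta^2 .\label{eq:Ebounds}
\end{gather}
\end{prop}
\begin{proof}
\emph{Existence and size.} By Lemma \ref{lem:coer}, the functional is uniformly convex on the given closed convex set. By \eqref{eq:resV}, its differential at $0$ is $O(\rho)$ on $X_h$. So there is a unique minimizer, and $\|\psi\|_1\leq C\rho$. The minimizer is interior, which gives \eqref{eq:EL}. Testing with $k_j$ and using \eqref{eq:resV} gives $|a|\leq C\rho$. The $C^1$ dependence follows from \eqref{eq:lin} and the implicit function theorem.

Next test \eqref{eq:EL} with $b(U)$. The function $z=\Phi-U$ satisfies $\int z=\chi\theta$, $\|z\|_\infty\leq C\rho$ and $\|z\|^2\leq C(L\theta^2+\rho^2)$. Expanding about $U$ and using \eqref{eq:res}, we obtain $\chi(\theta+\lambda)=O(\rho+L\theta^2)$. This completes \eqref{eq:size}. The bounds \eqref{eq:PhiU} follow from \eqref{eq:size} and \eqref{eq:theta}.

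\emph{Derivatives.} Differentiating \eqref{eq:EL} gives
\begin{equation}\label{eq:ELd}
\J''(\Phi)\partial_j\Phi+\partial_j\lambda=\sum_i(\partial_ja_i)k_i+a_j\partial_jk_j .
\end{equation}
By \eqref{eq:res} and the bounds on $z$,
\begin{equation}\label{eq:kernel}
\|\J''(\Phi)Z_j\|_{-1}\leq C\rho,\qquad\|\J''(\Phi)b(U)-1\|_{-1}\leq C .
\end{equation}
Since $\partial_jV=(1+\theta b')Z_j+(\partial_j\theta)b(U)$, it follows that $\|\J''(\Phi)\partial_jV-\partial_j\theta\|_{-1}\leq C(\rho+1/L)$. Also $\ip{\partial_j\psi}{k_i}=-\ip{\psi}{\partial_jk_i}=O(\rho)$. Therefore \eqref{eq:lin} yields
\[
\|\partial_j\psi\|_1+|\partial_ja|+\sqrt L\,|\partial_j(\lambda+\theta)|\leq C(\rho+1/L).
\]
This implies the first estimate in \eqref{eq:der}. The second follows from $\partial_j\E=\sum_ia_i\ip{k_i}{\partial_j\Phi}$, which holds because $\partial_j\Phi$ has zero mean. Testing \eqref{eq:ELd} with $Z_i$ gives
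\[
\partial_ja_i=2s_i\partial_j\lambda+O(\rho)=-2s_i\partial_j\theta+O(\rho+L^{-3/2}),
\]
and \eqref{eq:hess} follows from \eqref{eq:theta}.

\emph{Energy.} Let $\tilde U:=Q_j$ on $I_j$, with $\tilde U:=U$ if $n=0$. This function is continuous, and
\[
nc_F-\J(\tilde U)=\sum_j\int_{\R\setminus I_j}(\partial_yQ_j)^2dy\in[c\beta^2,C\beta^2].
\]
The functional $\J'(\tilde U)$ is a sum of Dirac masses of size $O(\beta)$. The difference $\tilde U-U$ is $O(\beta)$ in $H^1\cap L^1$, and it is $O(\beta^2)$ on the supports of $k_1,\dots,k_n$.

Let $z_1$ be the orthogonal projection of $V-\tilde U$ onto the span of $k_0,\dots,k_n$. Then $\|z_1\|_1\leq C(\sqrt L|\theta|+\eta\beta)$ and $\|z_1\|_\infty\leq C\rho$. So $\tilde U+z_1$ is a competitor for $\Phi$, and
\[
\E\leq\J(\tilde U)+C\beta\|z_1\|_1+C\|z_1\|_1^2\leq nc_F-c_0\beta^2+CL\theta^2 .
\]
Conversely, $z_2=\Phi-\tilde U$ satisfies $\ip{z_2}{k_j}=O(\rho)$ for $j\geq1$. Its mean shows that $\|z_2\|^2\geq cL\theta^2-C\beta^2$. By Lemma \ref{lem:coer},
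\[
\E\geq\J(\tilde U)-C\beta\|z_2\|_1+c\|z_2\|_1^2-C\rho^2\geq nc_F-C\beta^2.\qedhere
\]
\end{proof}

The next result computes the force $a$. As in \cite{CP}, it rests on the first integral of the stationary equation. The contribution of each gap is obtained with a relative error, however small that contribution is.

\begin{prop}\label{prop:force}
There are numbers $\Lambda=2\lambda+O(\lambda^2)$ and
\[
\tilde\alpha_j=\alpha_j\exp\big(O(\sqrt\rho+|\lambda|\ell_j)\big),\qquad0\leq j\leq n,
\]
such that
\begin{equation}\label{eq:force}
(1+O(\rho))\,a_j=\tilde\alpha_j-\tilde\alpha_{j-1}+s_j\Lambda,\qquad1\leq j\leq n .
\end{equation}
\end{prop}
\begin{proof}
The function $F(u)+\lambda u$ has local minima at points $z_\pm=\pm1+O(\lambda)$, with values $p_\pm=\pm\lambda+O(\lambda^2)$. Put $\Lambda=p_+-p_-$. By \eqref{eq:EL}, the function $H:=F(\Phi)+\lambda\Phi-\frac12\Phi_y^2$ satisfies $H_y=\sum_ja_jk_j\Phi_y$. So $H$ is constant on the part of gap $j$ outside the supports of $k_1,\dots,k_n$. Call this constant $p_{s_j}+\tilde\alpha_j$. Since $\ip{k_j}{\Phi_y}=1+O(\rho)$, we obtain \eqref{eq:force}.

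It remains to compute $\tilde\alpha_j$. Suppose that $s_j=1$, the other case being symmetric. If $j=0$ or $j=n$, extend $\Phi$ evenly; note that \eqref{eq:EL} includes the Neumann conditions. Let $d=\sqrt\rho$, and let $(y_-,y_+)$ be the component of $\{\Phi>z_+-d\}$ containing the midpoint of the gap. Since $\Phi=\tilde U+O(d^2)$, \eqref{eq:tail} shows that $y_--h_j$ and $h_{j+1}-y_+$ both equal
\begin{equation}\label{eq:outer}
A_+^{-1}\log\big(K_+/(2d)\big)+O(d).
\end{equation}
In particular $\Phi_{yy}=F'(\Phi)+\lambda$ on $(y_-,y_+)$.

The maximum of $\Phi$ on this interval is $1+O(d^2)$. It is at most $z_+$, because $\Phi_{yy}\leq0$ there, and it differs from $z_+$ by uniqueness for the ODE. Hence $\Phi$ is concave on $(y_-,y_+)$ and $0<\tilde\alpha_j\leq Cd^4$.

For $u<z_+$ near $z_+$, put $\xi=\sqrt{2(F(u)+\lambda u-p_+)}$, and let $\tilde A=\sqrt{F''(z_+)}=A_++O(\lambda)$. Then $|du/d\xi|=\tilde A^{-1}+O(\xi)$ and $\Phi_y^2=\xi^2-2\tilde\alpha_j$. At $y_\pm$, the variable $\xi$ takes a value $\xi_d=A_+d(1+O(d))$. Thus
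\[
\frac{y_+-y_-}2=\int_{\sqrt{2\tilde\alpha_j}}^{\xi_d}\frac{\tilde A^{-1}+O(\xi)}{\sqrt{\xi^2-2\tilde\alpha_j}}\,d\xi
=\frac1{\tilde A}\log\frac{2A_+d}{\sqrt{2\tilde\alpha_j}}+O(d).
\]
Adding \eqref{eq:outer} and using $|\lambda\log d|\leq Cd$, we find
\[
\tilde A\ell_j=\log\frac{K_+^2A_+^2}{2\tilde\alpha_j}+O(d),
\]
which is the claim.
\end{proof}

In particular $\tilde\alpha_j\leq Ce^{-A_j\ell_j/2}\leq C\beta$. With \eqref{eq:size}, this gives
\begin{equation}\label{eq:crude}
a=-2\theta s+O\big(\beta+|\theta|/\sqrt L\big).
\end{equation}

\section{Existence of the slow channels}\label{sec:slow}
\begin{proof}[Proof of Theorem \ref{thm:channel}]
We shift time so that $t_0=0$.

\emph{Step 1: coordinates.} Let $G'=g$ and define
\[
\Theta_j(h,t):=\ip{\tau v(t)+G(u(t))-G(\Phi^h)}{PZ_j},\qquad1\leq j\leq n.
\]
Write $w=u-\Phi^h$ and $r=\|w\|_1+\sqrt\tau\|v\|$. By \eqref{eq:der} and \eqref{eq:weak}, $\Theta$ is $C^1$ and
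\[
\partial_i\Theta_j=-\kappa\delta_{ij}+O(\eta+r),\qquad\partial_t\Theta_j=-\ip{\J'(u)}{PZ_j}.
\]
Since $|\Theta(h^0,0)|\leq Cr_0$, the map $h\mapsto h+\Theta(h,0)/\kappa$ is a contraction of a ball of radius $Cr_0$ about $h^0$. For $\delta_0$ small this ball lies in $\Omega_R$, by \eqref{eq:apriori}. Let $h(0)$ be the fixed point. The implicit function theorem continues it to a $C^1$ solution of $\Theta(h(t),t)=0$, as long as $h\in\Omega_R$ and $r$ stays below a small constant $\delta_2$. We work on the maximal such interval $[0,T)$.

By \eqref{eq:kernel}, $\|\J''(\Phi)PZ_j\|_{-1}\leq C\eta$. Hence \eqref{eq:EL} gives
\[
\partial_t\Theta_j=a_j+O(\beta|a|+\eta r+r^2),
\]
and therefore
\begin{equation}\label{eq:mod}
|\kappa h'-a|\leq C(\eta+r)(|a|+r).
\end{equation}

\emph{Step 2: coercivity.} The condition $\Theta=0$ implies
\[
\ip{w}{g(Q_j)Z_j}=-\tau\ip{v}{PZ_j}+O\big((\eta+r)\|w\|\big).
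\]
Apply Lemma \ref{lem:coer} with $\varphi=\gamma_1g(Q)Q'$, where $\gamma_1>0$ is small depending on $\tau_0$ and $n_0$. For $\eta+r$ small we obtain
\begin{equation}\label{eq:coerw}
\ip{\J''(\Phi+\varsigma w)w}{w}\geq c\|w\|_1^2-\tfrac\tau2\|v\|^2,\qquad0\leq\varsigma\leq1 .
\end{equation}
Let $\mu:=\J'(\Phi)=\sum_ja_jk_j-\lambda$ and
\[
\Hh_0:=E-\J(\Phi)-\ip{\mu}{w}.
\]
By Taylor's formula and \eqref{eq:coerw}, $cr^2\leq\Hh_0\leq Cr^2$.

\emph{Step 3: a Lyapunov function.} Since $w_t=v-\Phi_t$, we have $\Hh_0'=E'-\ip{\mu}{v}-\ip{\mu_t}{w}$. Here
\[
\ip{\mu}{v}=\sum_ja_j\ip{k_j}{v}+\ip{F'(\Phi)}{\bar v},
\]
and $\|\mu_t\|\leq C\eta|h'|$ by \eqref{eq:size} and \eqref{eq:der}. So \eqref{eq:Eid} and \eqref{eq:mod} give
\[
\Hh_0'\leq-\tfrac\sigma2\|v\|^2+C\|\bar v\|^2+C\|\bar v\|\|w\|+C|a|^2+C\eta r^2 .
\]
Next, by \eqref{eq:weak},
\[
(\tau\ip vw)'=\tau\ip{v}{v-\Phi_t}-\ip{P(g(u)v)+\bar v}{w}-\ip{\J'(u)}{Pw},
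\]
where
\[
\ip{\J'(u)}{Pw}=\ip{\J'(u)-\J'(\Phi)}{w}-\ip{F'(u)-F'(\Phi)}{\bar w}+\sum_ja_j\ip{k_j}{w}.
\]
By \eqref{eq:mass}, $\bar w=-\tau\bar v$. Thus \eqref{eq:coerw} and \eqref{eq:mod} yield
\[
(\tau\ip vw)'\leq-c\|w\|_1^2+C\|v\|^2+C|a|^2+C(\eta+r)r^2 .
\]
Finally, $(\tau\|\bar v\|^2)'=-2\|\bar v\|^2$.

Choose first $\gamma_2$ small and then $\gamma_3$ large, and set
\[
\Hh:=\Hh_0+\gamma_2\tau\ip vw+\gamma_3\tau\|\bar v\|^2 .
\]
Recall that $r^2\leq C(\|w\|_1^2+\|v\|^2)$. For $\eta+r$ small we get
\[
cr^2\leq\Hh\leq Cr^2,\qquad\Hh'\leq-2c_1\Hh+C_1|a|^2 ,
\]
with constants independent of $\tau$.

\emph{Step 4: the barrier.} By \eqref{eq:der} and \eqref{eq:mod}, $|(|a|^2)'|\leq C\eta(|a|^2+\Hh)$. With $\Gamma=2C_1/c_1$ and $\eta$ small, it follows that
\[
(\Hh-\Gamma|a|^2)'\leq-c_1(\Hh-\Gamma|a|^2).
\]
Hence $r\leq C|a|+Cr_0e^{-ct}$. Since $|a|\leq C\eta$, \eqref{eq:mod} now gives
\begin{equation}\label{eq:h'a}
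|\kappa h'-a|\leq C\eta|a|+Cr_0e^{-ct}.
\end{equation}
By \eqref{eq:der}, these estimates are equivalent to \eqref{eq:r} and \eqref{eq:h'}.

For $R,L$ large and $\delta_0$ small they imply $r\leq\delta_2/2$. By \eqref{eq:apriori}, the mass constraint in $\Omega_R$ is never saturated. As $h'$ is bounded, $T$ can be finite only if $h(t)$ tends to a point $h(T)$ with $\ell(h(T))=R$.
\end{proof}

We record two facts for later use. First, $\E(h)'\leq-c|a|^2+Ce^{-c(t-t_0)}$ and $\E$ is bounded, so
\begin{equation}\label{eq:aL2}
\int_{t_0}^T|h'|^2dt\leq C .
\end{equation}
Second, let $\delta_*:=\frac14\min|Q(\pm1)|$. Since $U^h=Q_j+O(\beta)$ on $I_j$, two patterns with large gaps satisfy
\begin{equation}\label{eq:rigid}
\|U^h-U^{\tilde h}\|_\infty\leq\delta_*\quad\Longrightarrow\quad n=\tilde n\ \text{ and }\ |h_j-\tilde h_j|\leq1\text{ for all }j .
\end{equation}
We fix $R$ and $\delta_0$ so that, in addition, $\|u-U^{h(t)}\|_\infty\leq\delta_*/2$ in every channel.

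The next lemma shows that a solution outside the channels dissipates energy at a definite rate. A time average takes the place of parabolic smoothing.

\begin{lem}\label{lem:compact}
For every small $\omega>0$ there are $D_\omega,L_\omega>0$ with the following property. Let $L\geq L_\omega$, and let $J\subset[0,\infty)$ be a closed interval of length one with $\int_J\|v\|^2dt\leq D_\omega$. Then there is a pattern $h\in\Omega_{1/\omega}$ such that $\|u-U^h\|_\infty\leq\omega$ throughout $J$ and, for some $t\in J$,
\begin{equation}\label{eq:good}
\|u(t)-\Phi^h\|_1+\sqrt\tau\|v(t)\|\leq\omega,\qquad\big|E(t)-nc_F-\tfrac12\chi\theta^2\big|\leq\omega .
\end{equation}
\end{lem}
\begin{proof}
It suffices to consider a sequence of solutions and intervals with $L\to\infty$ and $\int_J\|v\|^2\to0$. Let $\phi\geq0$ be a translate of a fixed smooth function of integral one, supported in the interior of $J$. Set $\tilde u=\int\phi u\,dt$. Then $\sup_J\|u-\tilde u\|\to0$. Since $\|u_y\|\leq C$, also $\sup_J\|u-\tilde u\|_\infty\to0$.

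Test \eqref{eq:weak} with $\phi(u-\tilde u)$ and use $\int\phi(u-\tilde u)\,dt=0$. This gives
\begin{align*}
\int\phi\|(u-\tilde u)_y\|^2dt={}&\int\big[\tau\phi\|v\|^2+\tau\phi'\ip{v}{u-\tilde u}\big]dt\\
&-\int\phi\,\ip{P(g(u)v)+\bar v+PF'(u)}{u-\tilde u}\,dt .
\end{align*}
The right side tends to zero, because $\|F'(u)\|^2\leq C\J(u)$. So we can choose $t\in J$ with
\begin{equation}\label{eq:choice}
\|u(t)-\tilde u\|_1+\|v(t)\|\to0 .
\end{equation}
In particular $\J(\tilde u)\leq C$. Averaging \eqref{eq:weak} against $\phi$, and integrating $\tau v_t$ by parts, shows that $P\J'(\tilde u)\to0$ in $L^2$. Thus $\tilde u\in H^2$ satisfies the Neumann conditions, and
\[
\|\tilde u_{yy}-F'(\tilde u)+\overline{F'(\tilde u)}\|\to0,\qquad|\overline{F'(\tilde u)}|\leq CL^{-1/2}.
\]

Extend $\tilde u$ to an even $2L$-periodic function. Any sequence of its translates has a subsequence converging in $C^1_{\rm loc}$ to a bounded solution of $q''=F'(q)$ on $\R$ with finite energy. Such a solution satisfies $q'^2=2F(q)$, so it is $\pm1$ or a translate of $Q(\pm\,\cdot)$. Translating to a zero of $\tilde u$, we see that the zeros are simple and that their mutual distances tend to infinity.

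The zeros in $I$ and the signs of $\tilde u$ therefore define a pattern $h$ with $n\leq n_0$ and $\ell(h)\to\infty$. Moreover $\|\tilde u-U^h\|_\infty\to0$. Indeed, at bounded distance from a zero the local limit is the corresponding layer, and elsewhere it has no zero and is the constant of the right sign. By \eqref{eq:apriori}, $h\in\Omega_{1/\omega}$ eventually.

Let $w=\tilde u-V^h$. Then $\|w\|_\infty\to0$, so $\ip{w}{k_j}\to0$ for $j\geq1$. Also $\|\bar w\|\to0$, by \eqref{eq:mass} and \eqref{eq:choice}. Lemma \ref{lem:coer} and \eqref{eq:resV} give
\begin{align*}
c\|w\|_1^2&\leq\ip{\J'(\tilde u)-\J'(V)}{Pw}+\ip{F'(\tilde u)-F'(V)}{\bar w}+o(1)\\
&\leq o(1)\|w\|_1+o(1).
\end{align*}
Hence $\|w\|_1\to0$, and the first part of \eqref{eq:good} follows from \eqref{eq:size} and \eqref{eq:choice}. It also follows that $E(t)-\J(V)\to0$. Finally, $\J(U)=nc_F+O(\beta)$, so \eqref{eq:res} and Taylor's formula give $\J(V)=nc_F+\frac12\chi\theta^2+O(\eta)$.
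\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Fix a small $\omega_1\leq\min\{\delta_*/2,\delta_0,1/(R+3)\}$ and let $D:=D_{\omega_1}$. Every finite exit time $T$ satisfies
\begin{equation}\label{eq:quantum}
\int_T^{T+1}\|v\|^2dt>D .
\end{equation}
Otherwise Lemma \ref{lem:compact} and \eqref{eq:rigid} would give $\ell(h(T))>R+1$.

Let $\omega\leq\omega_1$, to be chosen below. Call a time $t$ \emph{good} if some $h\in\Omega_{1/\omega}$ satisfies \eqref{eq:good} and $\|u(t)-U^h\|_\infty\leq\omega$. The solution enters a channel at every good time. By Lemmas \ref{lem:energy} and \ref{lem:compact}, every time interval of a certain length $C_\omega$ contains a good time. Choose a good time $t_1\leq C_\omega$.

Suppose that $t_k$ is good and that its channel has a finite exit time $T_k$. Choose good times
\[
t^-\in[t_k,T_k]\cap[T_k-C_\omega,T_k],\qquad t_{k+1}\in[T_k+1,T_k+1+C_\omega],
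\]
with patterns $h^-$ and $h^+$. By \eqref{eq:rigid}, $h^-$ has $n_k$ layers. Let $n_{k+1}$ be the number of layers of $h^+$.

Lemma \ref{lem:energy} gives $\|u(t_{k+1})-u(t^-)\|\leq C_\omega$. By \eqref{eq:apriori}, the step functions $S^{h^\pm}$ then differ on a set of measure at most $C_\omega$, so $\|U^{h^+}-U^{h^-}\|_{L^1}\leq C_\omega$. Hence the two values of $\chi$ differ by at most $C_\omega$, and so do those of $\chi\theta$. Consequently the two values of $\chi\theta^2$ differ by at most $C_\omega L^{-1/2}$. Now \eqref{eq:diss}, \eqref{eq:good} and \eqref{eq:quantum} give
\[
(n_k-n_{k+1})c_F\geq\tfrac\sigma2D-C\omega-C_\omega L^{-1/2}.
\]
The right side is positive if we take first $\omega$ small and then $L$ large. So $n_{k+1}<n_k$, and the construction ends with an infinite exit time after at most $n_0+1$ steps.
\end{proof}

\section{Layer dynamics}\label{sec:layer}
We begin with the collapse of a short gap. Here the bulk phases can absorb an appreciable part of the mass, so we rely on \eqref{eq:Ebounds} instead of \eqref{eq:ode}. In this section the constants may also depend on $\delta$.

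\begin{lem}\label{lem:collapse}
Let $|M|\leq1-\delta$. There is $\delta_3>0$ such that the following holds for $L$ large. If $\ell(h(t_1))\leq\delta_3L$ at some time $t_1$ in a channel, then
\[
\int_{t_1}^T|h'|\,dt\leq CX,\qquad T-t_1\leq e^{CX},\qquad\text{where }X:=\ell(h(t_1))+\sqrt L .
\]
\end{lem}
\begin{proof}
For $h\in\Omega_R$, each phase has a gap of length at least $cL$, for which $\tilde\alpha_j\leq e^{-cL}$. Adding consecutive equations in \eqref{eq:force} gives $|\tilde\alpha_{j+1}-\tilde\alpha_{j-1}|\leq C|a|$. Hence all the $\tilde\alpha_j$, and then $|\lambda|$, are at most $C|a|+Ce^{-cL}$.

If $|\lambda|\leq\beta^2$, then the gap that realizes $\beta$ has $|\lambda|\ell_j\leq C$, so $\tilde\alpha_j\geq c\beta^2$. In every case, therefore, $|\lambda|+\beta^2\leq C|a|+Ce^{-cL}$. Since $\beta^2\geq e^{-C\ell}$, there is $\delta_4>0$ such that
\begin{equation}\label{eq:lower}
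|\lambda|+\beta^2\leq C|a|\qquad\text{whenever }\ell(h)\leq\delta_4L .
\end{equation}
We estimate the length of the path as long as $\ell(h)\leq\delta_4L$. The resulting bound $CX$ shows that this condition persists if $\delta_3$ is small. Each time interval below is understood to be truncated at $T$.

Let $t_2=t_1+C_2L$, with $C_2$ so large that $e^{-c(t-t_1)}\leq L^{-1/2}\beta^2$ for $t\geq t_2$. By \eqref{eq:aL2}, the length on $[t_1,t_2]$ is at most $C\sqrt L$. Put $\D:=nc_F-\E(h)$, which is bounded. For $t\geq t_2$, \eqref{eq:h'a}, \eqref{eq:der} and \eqref{eq:lower} give
\[
c|a|\leq|h'|\leq C|a|,\qquad\D'\geq c|a||h'|>0 .
\]

Let $t_3\geq t_2$ be the first time at which $\D\geq c_0\beta^2/2$. On $[t_2,t_3)$, \eqref{eq:Ebounds} gives $\beta^2+|\D|\leq CL\theta^2$. Then \eqref{eq:size} gives $|\theta|\leq2|\lambda|$, so $|\D|\leq CL|a|^2$ by \eqref{eq:lower}. Thus
\[
|h'|\leq C\sqrt L\,|\D|^{-1/2}\D' ,
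\]
and the length on $[t_2,t_3)$ is at most $C\sqrt L$.

It follows that $\D(t_3)\geq e^{-CX}$. For $t\geq t_3$ we have $|a|\geq c\beta^2\geq c\D$, so $|h'|\leq C(\log\D)'$. The remaining length is therefore at most $CX$.

In particular $\ell(h)\leq CX$ throughout. Hence $|h'|\geq c\beta^2\geq e^{-CX}$ after $t_2$, and the bound on the length gives the bound on $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ode}]
On $[0,T_*)$ we have $\eta\leq CL^{-1/2}$. The hypotheses also imply $|M|\leq1-c$.

\emph{Step 1: relaxation of the mass defect.} By \eqref{eq:h'a} and \eqref{eq:crude},
\begin{equation}\label{eq:early}
\kappa h'=-2\theta s+O\big(L^{-1/2}|\theta|+\beta+r_0e^{-ct}\big).
\end{equation}
With \eqref{eq:theta}, this gives $|\theta|'\leq-\frac cL|\theta|+\frac CL(\beta+r_0e^{-ct})$ almost everywhere. Hence
\begin{equation}\label{eq:thetadecay}
|\theta(t)|\leq C\big(|\theta(0)|+r_0/L\big)e^{-ct/L}+C\sup_{[0,t]}\beta ,
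\end{equation}
and here $|\theta(0)|+r_0/L\leq C\Delta L^{-1/2}$.

As long as $t\leq L^3$ and $\ell(h)\geq\delta L/2$, we have $\beta\leq e^{-cL}$ and $\int_0^t|\theta|\leq C\Delta\sqrt L$. By \eqref{eq:early}, $h$ moves by $O(\sqrt L)$, so the condition on $\ell$ holds up to $t=L^3$. Applying $\Pi$ to \eqref{eq:early} gives $|\Pi(h(L^3)-h^0)|\leq C\Delta$. By \eqref{eq:thetadecay} and \eqref{eq:theta}, $|m(h(L^3))-ML|\leq e^{-cL}$. Therefore $|h(L^3)-\hat h|\leq C\Delta$. Moreover, \eqref{eq:thetadecay} gives $\rho\leq CL^{-2}$ on $[L^2,T_*)$.

\emph{Step 2: the force becomes tangent to $\{m=ML\}$.} While $\rho\leq CL^{-2}$, \eqref{eq:hess} and \eqref{eq:h'a} give
\[
a'=-\frac{4}{\kappa\chi}(s\cdot a)s+O\big(L^{-3/2}|a|+L^{-1}r_0e^{-ct}\big).
\]
Let $Y:=|s\cdot a|-\Gamma L^{-1/2}|\Pi a|$, where $\Gamma\leq\sqrt L$. Almost everywhere,
\[
Y'\leq-\frac{c_3}{L}|s\cdot a|+C_3L^{-3/2}|\Pi a|+\frac CLr_0e^{-ct},
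\]
with constants independent of $\Gamma$. Taking $\Gamma=C_3/c_3$, we obtain
\begin{equation}\label{eq:Y}
Y'\leq-\frac{c_3}LY+\frac CLr_0e^{-ct}.
\end{equation}
Integration from $L^2$ gives $Y\leq e^{-cL^2}$ on $[L^3,T_*)$.

While $\rho\leq CL^{-2}$, Proposition \ref{prop:force} gives $\tilde\alpha_j=\alpha_j(1+O(1/L))$. Apply $\Pi$ to \eqref{eq:force}. The term $\Lambda s$ disappears, and so does the contribution of the inactive gap if $n=2$. Thus
\begin{equation}\label{eq:Pia}
\Pi a=\Pi\nabla W+O(W/L+|a|/L^2).
\end{equation}
Since $W\geq e^{-CL}$, we conclude that $a=\Pi\nabla W+O(L^{-1/2}W)$ on $[L^3,T_*)$. Now \eqref{eq:ode} follows from \eqref{eq:r} and \eqref{eq:h'a}. It implies
\begin{equation}\label{eq:W'}
\kappa W'=|\Pi\nabla W|^2+O(L^{-1/2}W^2),
\end{equation}
and in particular $|(1/W)'|\leq C$.

If $T_*<\infty$, the gap realizing $\beta$ at $T_*$ is active, since an inactive gap stays macroscopic in $\Omega_R$. So $W\geq cL^{-4}$ at that time, whereas $W(h(L^3))$ is comparable to $W(\hat h)\leq e^{-cL}$. This gives $T_*\geq c/W(\hat h)$. At $T_*$ we have $\ell\leq C\log L$, so Lemma \ref{lem:collapse} gives $T-T_*\leq e^{C\sqrt L}$. This proves (i).

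\emph{Step 3: the dominant gap.} Let $d_i:=-\frac{\iota_i}2\nabla\ell_i$. Then $|d_i|^2=\iota_i$ and $s\cdot d_i=\iota_is_i$, so
\[
\Pi d_i=d_i-\frac{\iota_is_i}{n}s,\qquad\nabla\ell_i\cdot\Pi d_i=-\frac{2(n-\iota_i)}n .
\]
Let $[L^3,T')$ be the maximal subinterval of $[L^3,T_*)$ on which $A_i\ell_i+\delta L/2<A_j\ell_j$ for all other active $j$. On this interval \eqref{eq:ode} becomes
\begin{equation}\label{eq:line}
\kappa h'=\alpha_i\big(\Pi d_i+O(L^{-1/2})\big),
\end{equation}
and hence
\[
\kappa\Big(\frac1{\alpha_i}\Big)'=-\frac{2A_i(n-\iota_i)}{n}\big(1+O(L^{-1/2})\big).
\]
So $T'$ is finite. By its definition, $h$ has moved a distance at least $cL$ by that time. Since $|h'|\leq-C\ell_i'$, the length $\ell_i$ has decreased by at least $cL$. Therefore $W(h(T'))\geq e^{cL}W(\hat h)$ and
\[
T'-L^3=\frac{\kappa n}{2A_i(n-\iota_i)\,\alpha_i(h(L^3))}\big(1+O(L^{-1/2})\big).
\]
By Step 1, this has the form of the right side of \eqref{eq:life}.

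\emph{Step 4: the remaining time.} Let $t\in[T',T_*)$, and suppose that $W\geq W(h(T'))/2$. Some active gap $j$ has $\alpha_j\geq cW$. Since $h\in\Omega_R$, the total length of its phase differs from that for $\hat h$ by $O(\sqrt L)$. So some gap $j'$ of the same phase, which is also active, has $\ell_{j'}\geq\ell_{j'}(\hat h)-C\sqrt L$. For this gap,
\[
\alpha_{j'}\leq e^{C\sqrt L}W(\hat h)\leq\alpha_j/2 .
\]
By \eqref{eq:PiW}, components $k$ and $k+1$ of $\Pi\nabla W$ add up to $\alpha_{k+1}-\alpha_{k-1}$. Hence $|\Pi\nabla W|\geq c(\alpha_j-\alpha_{j'})\geq cW$, and \eqref{eq:W'} gives $W'\geq cW^2$. The lower bound on $W$ thus persists, and
\[
T_*-T'\leq C/W(h(T'))\leq Ce^{-cL}/W(\hat h).
\]
Both this time and $T-T_*$ are exponentially small relative to $T'$. This proves (ii).
\end{proof}

\begin{rem}
For the well prepared data of \cite{F}, the speed bound needs no waiting time. Let $u^*$ be a Carr--Pego profile with mean $M$ and gaps at least $\delta L$. It is exponentially close in $H^1$ to some $U^{h^0}$, and $\|\J'(u^*)\|\leq C\beta^2$ by \cite[Theorem 3.5]{CP}. Since $\partial_i\ip{V^h-u^*}{k_j}=-\delta_{ij}+O(\eta)$ near $h^0$, an exponentially small change of $h^0$ achieves $u^*\in V^{h^0}+X_{h^0}$. Convexity and \eqref{eq:EL} then give $\|u^*-\Phi^{h^0}\|_1+|a(h^0)|\leq C\beta^2$. If $r_0\leq1/L$, then \eqref{eq:thetadecay} gives $\rho\leq CL^{-2}$ from $t=0$ on. Integrating \eqref{eq:Y} from $0$ and using \eqref{eq:Pia}, we get $r+|h'|\leq C(\beta^2+r_0e^{-ct/L})$ on $[0,L^3]$.
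\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:cascade}]
\emph{Step 1: one collapse.} Consider the situation of Theorem \ref{thm:ode}(ii) with $A_+=A_-$, and write $\iota=\iota_i$. Along the direction $\Pi d_i$, gap $i$ shrinks at the rate $2(n-\iota)/n$. Each layer not bounding it moves with speed $\iota/n$ so as to enlarge the phase $s_i$. So the other gaps of that phase grow, and the gaps of the opposite phase shrink at a rate at most $2\iota/n$.

This rate is at most $2(n-\iota)/n$ unless $n=3$ and $\iota=2$. In that case both gaps of the opposite phase are adjacent to gap $i$, and they shrink at a rate at most $1/3<2/3$. Thus no gap shrinks faster than gap $i$. If $n=2$, the inactive gap keeps its length.

It follows that gap $i$ closes while all the others are still macroscopic. At that point each of the other layers has moved by $\iota\ell_i/(2(n-\iota))$, which is the rule $\mathcal T$. In the parameter $\int\alpha_i\,dt/\kappa\leq CL$, equation \eqref{eq:line} shows that $h$ stays within $O(\sqrt L)$ of this segment up to $T'$. Hence $T'=T_*$. By Lemma \ref{lem:collapse}, $h$ moves by a further $O(\sqrt L)$ before the exit. So $h(T)$ is within $O(\sqrt L)$ of the end of the segment.

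\emph{Step 2: iteration.} It suffices to prove the convergence along a subsequence of an arbitrary sequence $\e\to0$. We may therefore assume that the numbers $p,n_j$ of Theorem \ref{thm:global} and the signs of the patterns are constant, and that $h(t_j)/L$ converges for each $j$.

By \eqref{eq:E0}, $|\tau\bar u_1|\leq CL^{-1/2}$, so $M\to\int_0^1S_0\,dx\in(-1,1)$. Let $\|\cdot\|_*:=L^{-1}\|\cdot\|_{L^1(I)}$, which is the norm of $L^1(0,1)$. In a channel, $\|u-S^h\|_*\leq CL^{-1/2}$ by \eqref{eq:apriori}. On each interval $[T_{j-1},t_j]$, the solution changes by $O(L^{-1/2})$ in this norm, by Lemma \ref{lem:energy}. In particular $u(t_1)\to S_0$.

Suppose that $u(t_j)\to S_k$. There are two cases.

If $\ell(h(t_j))=o(L)$, Lemma \ref{lem:collapse} shows that the channel lasts at most $e^{o(L)}$ and that the layers move by $o(L)$. Then $u(t_{j+1})\to S_k$ as well. This case can occur only finitely many times.

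Otherwise $\ell(h(t_j))\geq\delta L$ for some $\delta>0$, and $h(t_j)/L$ converges to the vector of jumps of $S_k$. If $k=N$, there is one layer. The definition of $\Omega_R$ confines it to an interval of length $O(\sqrt L)$, so the channel is never left and $u\to S_N$ uniformly for $t\geq t_j$. If $k<N$, the proof of Theorem \ref{thm:ode} and Step 1 apply with initial time $t_j$. They give
\[
T_j-t_j=e^{(A\,l(S_k)+o(1))L},\qquad u(t_{j+1})\to S_{k+1}.
\]
Moreover, let $\vartheta<A\,l(S_k)$. Since $|(1/W)'|\leq C$ after the initial transient, we have $W\leq CW(\hat h)$ there up to the time $t_j+e^{\vartheta L}$. So $h$ moves by $O(\sqrt L)$ on $[t_j,t_j+e^{\vartheta L}]$, and $u\to S_k$ uniformly on this interval.

By induction, the channel of the second kind associated with $S_k$ is entered at a time at most $e^{(\vartheta_k+o(1))L}$. If $\vartheta_k<\vartheta<\vartheta_{k+1}$, then either $k=N$ or $\vartheta<A\,l(S_k)$. In both cases $e^{\vartheta L}$ lies in an interval on which $u\to S_k$ uniformly.
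\end{proof}

\end{document}
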